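\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\simplex}{{\mathbb P}^{\calA}_{\geq}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\abstractname}{ABSTRACT}
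\renewcommand{\refname}{REFERENCES}

\title{HAUSDORFF LIMITS OF IRRATIONAL\\ TORIC VARIETIES VIA BINOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $\calA$ of real vectors determines an irrational toric variety in a simplex, which the positive torus moves by translation. Pir and Sottile proved that the space of Hausdorff limits of these translates is equivariantly homeomorphic to the irrational toric variety of the secondary fan of $\calA$, and hence homeomorphic to the secondary polytope. Their argument rests on the classification of the limits by Postinghel, Sottile, and Villamizar.

We give a short, direct proof. To each point of the toric variety of the secondary fan we attach a system of binomial equations, and an elementary inequality shows that its solution set is the corresponding Hausdorff limit. The classification is not used, and it follows as a corollary.
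\end{abstract}

\section{INTRODUCTION}

The degenerations of a toric variety are governed by polyhedra. For a finite set $\calA$ of integer vectors, Kapranov, Sturmfels, and Zelevinsky \cite{KSZ1,KSZ2} described the limits of torus translates of the associated projective toric variety through the secondary polytope of $\calA$. Garc\'ia-Puente, Sottile, and Zhu \cite{GSZ} used their work to find the Hausdorff limits of translates of its nonnegative part $Z_\calA$.

The set $Z_\calA$ makes sense for any real exponents $\calA$, and statisticians know it as a log-linear model \cite{Birch}. Algebraic geometry does not apply to these \emph{irrational toric varieties}. Postinghel, Sottile, and Villamizar \cite{PSV} showed by other means that each Hausdorff limit of translates of $Z_\calA$ is a union of toric pieces indexed by a regular subdivision of $\calA$. The main theorem of Pir's dissertation \cite[Theorem 7.10]{Pir}, published with Sottile in \cite{PS}, determines the topology of the space $\Delta_\calA$ of limits. It is equivariantly homeomorphic to the irrational toric variety $X_{\Sigma(\calA)}$ of the secondary fan, and therefore homeomorphic to the secondary polytope.

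The proof in \cite{Pir} takes the classification of \cite{PSV} as input and matches the two spaces orbit by orbit. To obtain continuity, it returns to the proof of that classification and compares it with a proof that $X_{\Sigma(\calA)}$ is compact. Both of these follow a divergent sequence in a cone by means of its minimum face of boundedness.

We prove the same theorem without examining how a sequence diverges or which orbit contains its limit. A point $x$ in an affine chart of $X_{\Sigma(\calA)}$ supplies the coefficients of a system of binomial equations. The solutions of this system project injectively to $\conv(\calA)$, while every Hausdorff limit projects onto $\conv(\calA)$. So a limit that satisfies the equations is their whole solution set. In the other direction, each coefficient is a ratio of two monomials at a point of the limit, which recovers $x$.

Several ingredients have a history. Our equations are a real-exponent analog of the binomials used for local coordinates on the toric Hilbert scheme \cite{PeevaStillman}, \cite[Chapter 10]{Sturmfels}. Regarding a regular triangulation as the solution to a family of linear programs is the viewpoint of \cite{BS,ST}. Our injectivity criterion is a version, valid on the boundary of the simplex, of the usual sign argument for uniqueness in Birch's Theorem; see \cite{Signs}. What we add is the use of that criterion on the limiting equations, together with the recovery of $x$. Apart from elementary convexity and topology, we quote only the construction of the secondary fan and polytope, and the compactness of the Hausdorff metric. No result of \cite{PSV,Pir,PS} is assumed.

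Section~\ref{S:Cones} finds generators for the dual of a secondary cone. Section~\ref{S:ITV} gives the injectivity criterion and uses it to prove the known facts about irrational toric varieties that we require. Section~\ref{S:Limits} proves the theorem and deduces the classification of limits. Section~\ref{S:Summary} compares the two proofs.

\section{SECONDARY CONES AND THEIR DUALS}\label{S:Cones}

Here we fix notation and rewrite the inequalities of a secondary cone in a convenient form. Background on polyhedra and subdivisions is in \cite{GKZ,Ziegler}.

\subsection{Point Configurations}

Let $M$ and $N$ be dual real vector spaces of finite dimension, and let $\calA\subset M$ be finite and nonempty. We use the simplex and its projection
\[
 \simplex:=\Bigl\{u\in\RR^\calA_\geq \Bigm| \sum_{a} u_a=1\Bigr\},\qquad
 \pi=\pi_\calA\colon\simplex\longrightarrow\conv(\calA),\quad u\longmapsto\sum_a u_a a .
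\]
For nonzero $y\in\RR^\calA_\geq$, write $[y]$ for its multiple in $\simplex$, and $\supp(y)$ for the set of $a$ with $y_a>0$. Vectors indexed by a subset of $\calA$ are extended by zero. We shall often use the following observation about subsets of $\simplex$.
\begin{equation}\label{Eq:Squeeze}
 \text{If $Y\subset Y'$, \ $\pi(Y)=\conv(\calA)$, and $\pi$ is injective on $Y'$, then $Y=Y'$.}
\end{equation}

A \emph{face} $\calF$ of $\calA$ is the set of points at which some $v\in N$ attains its minimum on $\calA$. The (inner) \emph{normal fan} of $\conv(\calA)$ has one cone $\sigma_\calF\subset N$ for each face, with dual cone
\begin{equation}\label{Eq:NormalCone}
 \sigma_\calF^\vee=\cone\{a-f\mid a\in\calA,\ f\in\calF\}.
\end{equation}
The faces of $\sigma_\calF$ are the cones $\sigma_\calG$ with $\calG\supset\calF$.

\subsection{Regular Triangulations}

\begin{definition}
Let $\lambda\in\RR^\calA$. The \emph{regular subdivision} $\calS_\lambda$ has as \emph{faces} the nonempty sets $\{a\in\calA\mid \lambda_a=\ell(a)\}$, where $\ell$ is an affine function with $\ell(a)\leq\lambda_a$ for all $a\in\calA$. It is a \emph{regular triangulation} if every face is affinely independent. For a regular triangulation $\calT$, let $C(\calT)$ be the closure of $\{\lambda\mid\calS_\lambda=\calT\}$.
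\end{definition}

The faces of $\calS_\lambda$ correspond to the lower faces of $P_\lambda:=\conv\{(a,\lambda_a)\mid a\in\calA\}$, and their convex hulls form a polyhedral complex covering $\conv(\calA)$.

The \emph{secondary polytope} $\calP(\calA)\subset\RR^\calA$ is the convex hull of one vector for each triangulation of $\calA$, whose $a$-th coordinate is the total volume of the maximal simplices having $a$ as a vertex. The next result is already needed to state the main theorem.

\begin{proposition}[{\cite[Chapter 7, Section 1]{GKZ}}]\label{P:GKZ}
The sets $C(\calT)$, for $\calT$ a regular triangulation of $\calA$, are the maximal cones of the normal fan of $\calP(\calA)$.
\end{proposition}

This fan is the \emph{secondary fan} $\Sigma(\calA)$.

Fix a regular triangulation $\calT$. For $u\in\simplex$, let $\bar u\in\simplex$ be the vector of barycentric coordinates of $\pi(u)$ in $\calT$. It is the unique point with $\pi(\bar u)=\pi(u)$ whose support is a face of $\calT$. In particular, $\bar u$ depends only on $\pi(u)$.

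\begin{lemma}\label{L:Dual}
The cone $C(\calT)^\vee$ consists of the finite nonnegative combinations of the vectors $u-\bar u$ for $u\in\simplex$.
\end{lemma}

\begin{proof}
Let $K$ be the cone of these combinations. The map $u\mapsto u-\bar u$ is affine on each of the finitely many polytopes $\pi^{-1}(\conv(\calF))$, $\calF\in\calT$, so $K$ is finitely generated. Hence it suffices to show that $C(\calT)=K^\vee$.

A point $u$ minimizes $\langle\,\cdot\,,\lambda\rangle$ on its fiber of $\pi$ exactly when $(\pi(u),\langle u,\lambda\rangle)$ lies on a lower face of $P_\lambda$, that is, when $\supp(u)$ lies in a face of $\calS_\lambda$. Therefore $\calS_\lambda=\calT$ if and only if
\[
 \langle u-\bar u,\lambda\rangle>0\qquad\text{whenever } u\neq\bar u .
\]
This gives $C(\calT)\subset K^\vee$. Conversely, let $\lambda\in K^\vee$ and choose $\mu$ with $\calS_\mu=\calT$. Then $\lambda+s\mu$ satisfies the strict inequalities for all $s>0$, so $\lambda\in C(\calT)$.
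\end{proof}

\section{PROJECTIVE IRRATIONAL TORIC VARIETIES}\label{S:ITV}

We begin with the inequality that drives the paper. It quickly yields Birch's Theorem and the equations of $Z_\calA$. From these we identify the toric variety of a normal fan with its polytope.

\subsection{Binomials and Birch's Theorem}

Points of $\simplex$ will also serve as exponents. For $z,u\in\simplex$, put $z^u:=\prod_a z_a^{u_a}$, where $0^0=1$. For fixed $u$ this is continuous in $z$, and it is positive exactly when $\supp(u)\subset\supp(z)$. In particular, $z^z>0$.

\begin{lemma}\label{L:Injective}
Let $y,z\in\simplex$ with $\pi(y)=\pi(z)$. If $y^uz^w=y^wz^u$ for all $u,w\in\simplex$ with $\pi(u)=\pi(w)$, then $y=z$.
\end{lemma}

\begin{proof}
Suppose that $y\neq z$. The positive and negative parts of $y-z$ have the same coordinate sum $c>0$. Write them as $cu$ and $cw$, so that $u,w\in\simplex$ and $\pi(u)=\pi(w)$. Since $y_a>z_a$ on $\supp(u)$ and $z_a>y_a$ on $\supp(w)$, we have $y^u>z^u\geq0$ and $z^w>y^w\geq0$. Thus $y^uz^w>y^wz^u$, a contradiction.
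\end{proof}

The \emph{torus} $T_N$ is the group of functions $\gamma_v(m):=\exp(-\langle m,v\rangle)$ on $M$, for $v\in N$. We write $t^m$ for the value of $t\in T_N$ at $m$. When both vector spaces are $\RR^\calA$, the torus is $\RR^\calA_>$, with $\omega^m=\prod_a\omega_a^{m_a}$. It acts on $\simplex$ by $\omega\cdot z:=[\omega_az_a\mid a\in\calA]$.

\begin{definition}
The \emph{projective irrational toric variety} $Z_\calA\subset\simplex$ is the closure of the set of points $[t^a\mid a\in\calA]$ for $t\in T_N$.
\end{definition}

In \cite{Pir}, the set $\calA$ lies on an affine hyperplane missing the origin, and $Z_\calA$ is the intersection of $\simplex$ with the closure of $\{(t^a\mid a\in\calA)\mid t\in T_N\}$. That set is then stable under positive scalars, so the definitions agree. We will not need the hyperplane.

If $z_a=c\,\omega_at^a$ for all $a$, then $z^u=c\,\omega^ut^{\pi(u)}$. By continuity, every $z\in\omega\cdot Z_\calA$ satisfies
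\begin{equation}\label{Eq:Binomials}
 z^u=\omega^{u-w}z^w\qquad\text{for all }u,w\in\simplex\text{ with }\pi(u)=\pi(w).
\end{equation}
The next two statements are well known; see \cite{Birch,RKA}.

\begin{proposition}\label{P:Birch}
For $\omega\in\RR^\calA_>$, the translate $\omega\cdot Z_\calA$ is the set of all solutions of \eqref{Eq:Binomials} in $\simplex$, and $\pi$ maps it homeomorphically onto $\conv(\calA)$.
\end{proposition}

\begin{proof}
Let $p$ lie in the relative interior of $\conv(\calA)$, and consider the function
\[
 v\longmapsto\sum_a\omega_a\exp(-\langle a-p,v\rangle)
\]
on $N/(\calA-p)^\perp$. For each nonzero $v$ in this quotient, some $\langle a-p,v\rangle$ is negative. So the function tends to infinity with $|v|$, and it has a minimum at some $v$. With $t=\gamma_v$, the vanishing of its derivative gives $\sum_a\omega_at^a(a-p)=0$, which says that $\pi([\omega_at^a\mid a\in\calA])=p$.

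As $\omega\cdot Z_\calA$ is compact, it therefore maps onto $\conv(\calA)$. By Lemma~\ref{L:Injective}, $\pi$ is injective on the solutions of \eqref{Eq:Binomials}. Both claims follow from \eqref{Eq:Squeeze} and compactness.
\end{proof}

\begin{corollary}\label{C:Faces}
The points of $Z_\calA$ are the points $[t^a\mid a\in\calF]$, for $t\in T_N$ and $\calF$ a face of $\calA$.
\end{corollary}

\begin{proof}
If $\calF$ is the face on which $v$ is minimal, then $[t^ae^{-s\langle a,v\rangle}\mid a\in\calA]$ tends to $[t^a\mid a\in\calF]$ as $s\to\infty$. So these points lie in $Z_\calA$. Their images cover $\conv(\calA)$, by the first paragraph of the previous proof applied to each $\calF$. Now use \eqref{Eq:Squeeze}.
\end{proof}

\subsection{Varieties Associated to Normal Fans}

\begin{definition}[{\cite[Chapter 5]{Pir}}]
Let $\Sigma$ be a fan in $N$. For $\sigma\in\Sigma$, let $V_\sigma$ be the space of monoid homomorphisms $x\colon(\sigma^\vee,+)\to(\RR_\geq,\cdot)$ that are continuous on the relative interior of every face of $\sigma^\vee$, with the topology of pointwise convergence. The \emph{irrational toric variety} $X_\Sigma$ is obtained by gluing these spaces along the restriction maps $V_\tau\to V_\sigma$, for $\tau$ a face of $\sigma$.

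The torus acts by $(t\cdot x)(m):=t^mx(m)$. The constant homomorphism $1$ is a point $\epsilon$ common to all the $V_\sigma$, and $x_\sigma\in V_\sigma$ denotes the indicator function of $\sigma^\perp$.
\end{definition}

For $x\in V_\sigma$ and $m\in\sigma^\vee$, we have $x(sm)=x(m)^s$ for rational $s\geq0$. This extends to real $s$, as the positive multiples of $m$ lie in the relative interior of a single face. Hence
\begin{equation}\label{Eq:Powers}
 x\Bigl(\sum_i s_im_i\Bigr)=\prod_i x(m_i)^{s_i}\qquad\text{for } m_i\in\sigma^\vee,\ s_i\geq0 .
\end{equation}

The homeomorphism below is that of \cite[Theorem 6.13]{Pir}, given by the usual projective charts. We invert it on each chart, so that the compactness of $X_\Sigma$ is a consequence and needs no separate proof.

\begin{proposition}\label{P:Projective}
Let $\calB\subset M$ be finite and nonempty, and let $\Sigma$ be the normal fan of $\conv(\calB)$. Each $V_\sigma$ is an open subspace of $X_\Sigma$, and there is a homeomorphism $\Psi_\calB\colon X_\Sigma\to Z_\calB$ with
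\[
 \Psi_\calB(t\cdot x_{\sigma_\calF})=[t^b\mid b\in\calF]\qquad\text{for $t\in T_N$ and $\calF$ a face of $\calB$.}
\]
\end{proposition}

\begin{proof}
For a face $\calF$, let $U_\calF$ be the open set $\{z\in Z_\calB\mid\calF\subset\supp(z)\}$. Choose $f\in\calF$ and, for $x\in V_{\sigma_\calF}$, put
\[
 \Psi_\calF(x):=[x(b-f)\mid b\in\calB].
\]
For $f'\in\calF$ we have $x(f'-f)x(f-f')=1$ and $x(b-f)=x(b-f')x(f'-f)$. So $z:=\Psi_\calF(x)$ is positive on $\calF$ and does not depend on $f$. By \eqref{Eq:Powers}, $z^u=z_f\,x(\pi_\calB(u)-f)$ depends only on $\pi_\calB(u)$. Thus $z\in U_\calF$ by Proposition~\ref{P:Birch}.

Conversely, let $z\in U_\calF$ and choose $t_n\in T_N$ with $[t_n^b\mid b\in\calB]\to z$. Then $t_n^{b-f}\to z_b/z_f$ for each generator $b-f$ in \eqref{Eq:NormalCone}. So $t_n$ converges pointwise on $\sigma_\calF^\vee$ to a homomorphism $x$, given by
\begin{equation}\label{Eq:Inverse}
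 x\Bigl(\sum_{b,f}s_{b,f}(b-f)\Bigr)=\prod_{b,f}(z_b/z_f)^{s_{b,f}}\qquad(s_{b,f}\geq0).
\end{equation}
Let $E$ be a face of $\sigma_\calF^\vee$. If $x$ vanishes at a generator lying in $E$, then it vanishes on the relative interior of $E$. Otherwise $\log x$ is linear on $E$. Hence $x\in V_{\sigma_\calF}$. By \eqref{Eq:Powers} and \eqref{Eq:Inverse}, the map $z\mapsto x$ is a continuous inverse to the continuous map $\Psi_\calF\colon V_{\sigma_\calF}\to U_\calF$.

These homeomorphisms turn the restriction maps into the inclusions $U_\calG\subset U_\calF$ for $\calG\supset\calF$. By Corollary~\ref{C:Faces}, the support of any $z\in Z_\calB$ is a face $\calG$. So the sets $U_\calF$ cover $Z_\calB$, and the gluing identifies every copy of $z$ with the copy in $U_\calG$. The glued space is therefore $Z_\calB$. The stated formula holds because $b-f\in\sigma_\calF^\perp$ exactly when $b\in\calF$.
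\end{proof}

Since $\epsilon=x_{\sigma_\calB}$, Proposition~\ref{P:Birch} and Corollary~\ref{C:Faces} now give the following.

\begin{corollary}\label{C:Projective}
For $\Sigma$ as above, $X_\Sigma$ is compact and metrizable, it is the union of the orbits $T_N\cdot x_\sigma$, and $T_N\cdot\epsilon$ is dense. The \emph{algebraic moment map} $\pi_\calB\circ\Psi_\calB\colon X_\Sigma\to\conv(\calB)$ is a homeomorphism.
\end{corollary}

\section{HAUSDORFF LIMITS OF TRANSLATES}\label{S:Limits}

We now write down equations for the limits and show that $\omega_n\cdot Z_\calA$ and $\omega_n\cdot\epsilon$ converge together. The main theorem is a formal consequence.

\subsection{Equations for the Limits}

The nonempty closed subsets of a compact metric space form a compact metric space under the Hausdorff distance \cite[Section 7.3]{BBI}. If $Y_n\to Y$ in this metric, then each point of $Y$ is the limit of a sequence $y_n\in Y_n$, and each accumulation point of a sequence $y_n\in Y_n$ lies in $Y$.

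Let $\Delta_\calA$ be the closure of $\{\omega\cdot Z_\calA\mid\omega\in\RR^\calA_>\}$ among the nonempty closed subsets of $\simplex$. The torus $\RR^\calA_>$ acts on it by homeomorphisms. Every translate meets every fiber of $\pi$ by Proposition~\ref{P:Birch}, and the fibers are compact, so
\begin{equation}\label{Eq:Onto}
 \pi(Y)=\conv(\calA)\qquad\text{for all }Y\in\Delta_\calA .
\end{equation}

By Proposition~\ref{P:GKZ}, the results on normal fans apply to $X_{\Sigma(\calA)}$, whose torus is also $\RR^\calA_>$. This space is covered by the open charts $V_\calT:=V_{C(\calT)}$.

\begin{definition}
For a regular triangulation $\calT$ and a point $x\in V_\calT$, set
\begin{equation}\label{Eq:Family}
 Z_\calT(x):=\bigl\{z\in\simplex\bigm| z^u=x(u-\bar u)\,z^{\bar u}\ \text{ for all }u\in\simplex\bigr\}.
\end{equation}
The coefficients are defined because $u-\bar u\in C(\calT)^\vee$, by Lemma~\ref{L:Dual}.
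\end{definition}

\begin{example}
Let $\calA=\{0,\alpha,1\}\subset\RR$ with $0<\alpha<1$, and put $m:=(\alpha-1,1,-\alpha)$. The vectors $u-\bar u$ generate the ray through $m$ for the triangulation with one edge, and the ray through $-m$ for the triangulation with two edges. The two charts are copies of $\RR_\geq$ with coordinates $c=x(m)$ and $c'=x(-m)$, glued into a segment by $cc'=1$. The systems \eqref{Eq:Family} reduce to
\[
 z_\alpha=c\,z_0^{1-\alpha}z_1^\alpha\qquad\text{and}\qquad z_0^{1-\alpha}z_1^\alpha=c'z_\alpha .
\]
At $c=0$ we obtain one side of the triangle $\simplex$, and at $c'=0$ the other two.\hfill$\square$
\end{example}

\begin{lemma}\label{L:Main}
Let $x\in V_\calT$. Then $\pi$ is injective on $Z_\calT(x)$, and for every sequence $\omega_n\in\RR^\calA_>$,
\[
 \omega_n\cdot\epsilon\longrightarrow x\qquad\text{if and only if}\qquad\omega_n\cdot Z_\calA\longrightarrow Z_\calT(x).
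\]
\end{lemma}

\begin{proof}
Let $y,z\in Z_\calT(x)$. If $\pi(u)=\pi(w)$, then $\bar u=\bar w$, and so
\[
 y^uz^w=x(u-\bar u)\,x(w-\bar u)\,y^{\bar u}z^{\bar u}=y^wz^u .
\]
Injectivity follows from Lemma~\ref{L:Injective}. For the equivalence, note that by \eqref{Eq:Binomials} any points $z_n\in\omega_n\cdot Z_\calA$ satisfy
\begin{equation}\label{Eq:Sequence}
 z_n^u=\omega_n^{u-\bar u}\,z_n^{\bar u}\qquad\text{for all }u\in\simplex .
\end{equation}

Suppose that $\omega_n\cdot\epsilon\to x$, which means that $\omega_n^m\to x(m)$ for all $m\in C(\calT)^\vee$. Let $Y$ be the limit of a subsequence of $\omega_n\cdot Z_\calA$. Passing to the limit in \eqref{Eq:Sequence} gives $Y\subset Z_\calT(x)$. Then $Y=Z_\calT(x)$ by \eqref{Eq:Onto} and \eqref{Eq:Squeeze}. As $\Delta_\calA$ is compact, the whole sequence converges to $Z_\calT(x)$.

Suppose instead that $\omega_n\cdot Z_\calA\to Z_\calT(x)$, and fix $u\in\simplex$. By \eqref{Eq:Onto}, there is a point $z\in Z_\calT(x)$ with $\pi(z)=\pi(u)$, so that $\bar z=\bar u$. The equation in \eqref{Eq:Family} whose exponent is $z$ itself gives
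\[
 0<z^z=x(z-\bar u)\,z^{\bar u},
\]
and thus $z^{\bar u}>0$. Choose $z_n\in\omega_n\cdot Z_\calA$ with $z_n\to z$. For large $n$ we may divide in \eqref{Eq:Sequence}, and we find
\[
 \omega_n^{u-\bar u}=\frac{z_n^u}{z_n^{\bar u}}\ \longrightarrow\ \frac{z^u}{z^{\bar u}}=x(u-\bar u).
\]
By Lemma~\ref{L:Dual} and \eqref{Eq:Powers}, it follows that $\omega_n^m\to x(m)$ for all $m\in C(\calT)^\vee$.
\end{proof}

\subsection{The Homeomorphism with the Secondary Polytope}

\begin{theorem}[{\cite[Theorem 7.10]{Pir}, \cite{PS}}]\label{Th:Main}
Let $\calA\subset M$ be finite and nonempty. There is an $\RR^\calA_>$-equivariant homeomorphism
\[
 \psi\colon\Delta_\calA\xrightarrow{\ \sim\ }X_{\Sigma(\calA)}\qquad\text{with}\qquad
 \psi(\omega\cdot Z_\calA)=\omega\cdot\epsilon\quad\text{for all }\omega\in\RR^\calA_> .
\]
In particular, $\omega\cdot Z_\calA\mapsto\omega\cdot\epsilon$ is well defined and continuous. For any finite set $\calB$ with $\conv(\calB)=\calP(\calA)$, the map $\pi_\calB\circ\Psi_\calB\circ\psi$ is a homeomorphism from $\Delta_\calA$ onto the secondary polytope $\calP(\calA)$.
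\end{theorem}

\begin{proof}
By Corollary~\ref{C:Projective}, $X_{\Sigma(\calA)}$ is a compact metric space in which each point $x$ is the limit of a sequence $\omega_n\cdot\epsilon$. For any such sequence and any chart $V_\calT$ containing $x$, Lemma~\ref{L:Main} gives
\[
 \Phi(x):=Z_\calT(x)=\lim_{n\to\infty}\omega_n\cdot Z_\calA\ \in\ \Delta_\calA .
\]
Thus $\Phi(x)$ depends on neither choice. The limit formula shows that $\Phi$ is equivariant and that $\Phi(\omega\cdot\epsilon)=\omega\cdot Z_\calA$. If $\Phi(x)=\Phi(x')$, then $\omega_n\cdot\epsilon$ also converges to $x'$ by Lemma~\ref{L:Main}, so $\Phi$ is injective.

For continuity, let $x_n\to x$. The limit formula lets us choose $\omega_n$ so that $\omega_n\cdot\epsilon$ is within $1/n$ of $x_n$ and $\omega_n\cdot Z_\calA$ is within $1/n$ of $\Phi(x_n)$. Then $\omega_n\cdot\epsilon\to x$, so $\omega_n\cdot Z_\calA\to\Phi(x)$, and hence $\Phi(x_n)\to\Phi(x)$.

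The image of $\Phi$ is compact and contains every translate, so it is $\Delta_\calA$. Being a continuous bijection of compact metric spaces, $\Phi$ is a homeomorphism, and we set $\psi:=\Phi^{-1}$. The last assertion follows from Corollary~\ref{C:Projective}.
\end{proof}

We finish by recovering the classification in \cite[Theorem 3.3]{PSV}, along with the orbitwise description of $\psi$ in \cite{Pir}.

\begin{corollary}\label{C:PSV}
If $\lambda$ lies in the relative interior of $\sigma\in\Sigma(\calA)$ and $\omega\in\RR^\calA_>$, then
\[
 \psi^{-1}(\omega\cdot x_\sigma)=\bigcup_{\calF\in\calS_\lambda}\omega\cdot Z_\calF .
\]
Every point of $\Delta_\calA$ has this form.
\end{corollary}

\begin{proof}
By equivariance we may take $\omega=1$. As $\lambda$ is positive on $\sigma^\vee\setminus\sigma^\perp$, we have $\gamma_{n\lambda}\cdot\epsilon\to x_\sigma$, and so $\gamma_{n\lambda}\cdot Z_\calA\to\psi^{-1}(x_\sigma)$. Let $\calF\in\calS_\lambda$ be given by the affine function $\ell$. For $t\in T_N$, the points
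\[
 \bigl[t^ae^{-n(\lambda_a-\ell(a))}\bigm| a\in\calA\bigr]\ \in\ \gamma_{n\lambda}\cdot Z_\calA
\]
converge to $[t^a\mid a\in\calF]$. Thus $\psi^{-1}(x_\sigma)$ contains the union of the $Z_\calF$. This union maps onto $\conv(\calA)$ by Proposition~\ref{P:Birch}, and $\pi$ is injective on $\psi^{-1}(x_\sigma)$ by Lemma~\ref{L:Main}. Equality follows from \eqref{Eq:Squeeze}. Finally, the points $\omega\cdot x_\sigma$ exhaust $X_{\Sigma(\calA)}$ by Corollary~\ref{C:Projective}.
\end{proof}

\section{SUMMARY}\label{S:Summary}

Theorem~\ref{Th:Main} is the theorem of Pir and Sottile in full, for arbitrary real exponents and with the same equivariant map. In the earlier proof, the link between $\Delta_\calA$ and $X_{\Sigma(\calA)}$ comes from the classification of limits, the computation of their stabilizers, and an analysis of divergent sequences in cones on each side. Here Lemma~\ref{L:Main} takes the place of all three, and the classification becomes Corollary~\ref{C:PSV}. The results of \cite{Pir} on general fans are neither used nor reproved, since the secondary fan is a normal fan and Proposition~\ref{P:Projective} suffices. The argument also gives explicit equations \eqref{Eq:Family} for all the Hausdorff limits in a chart at once.

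\end{document}
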